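\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand\R{\mathbb R}
\newcommand\dee{\mathrm d}
\newcommand\ii{\mathrm i}
\newcommand\bx{\mathrm x}
\newcommand\by{\mathrm y}
\newcommand\Nx{\mathbf x}
\newcommand\Ny{\mathbf y}
\newcommand\Nk{\mathbf k}
\newcommand\cL{\mathcal L}
\newcommand\cB{\mathcal B}
\newcommand\br[1]{\langle #1\rangle}

\title{A short proof of anomalous scaling for Cahn--Hilliard fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korvola, Kupiainen and Taskinen showed that the planar Cahn--Hilliard kink
is stable in dimensions $d\ge3$, and that a localized perturbation spreads
along it with a universal profile of width $t^{1/3}$. We give a short proof,
with a weaker hypothesis and a smaller remainder. The construction of the
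resolvent kernel is replaced by elementary inequalities for two quadratic
forms on the line and the spectral theorem.
\end{abstract}

\section{Introduction}

Consider the Cahn--Hilliard equation on $\R^d$,
\begin{equation}\label{CH}
  \partial_t u=\Delta\bigl(-\Delta u-\tfrac12u+\tfrac12u^3\bigr).
\end{equation}
The real function $u$ measures the local composition of a binary mixture
whose pure phases are $u=\pm1$. Put $n=d-1$ and write points of $\R^d$ as
$\bx=(x,\Nx)\in\R\times\R^n$. A flat interface between the phases is
represented by the stationary kink $u_0(x)=\tanh(x/2)$. We are interested in
the fate of the initial datum
\begin{equation}\label{init}
  u(\bx,0)=u_0(x)+h(\bx)
\end{equation}
when $h$ is small and localized. Neither a maximum principle nor a spectral
gap is available.

For $d=1$, stability was proved in \cite{BKT}, and later by energy methods in
\cite{CCO,OW,KS}. For $d\ge3$, Korvola, Kupiainen and Taskinen \cite{KKT}
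proved stability and found the leading asymptotics. It reflects the cubic
dispersion relation predicted in \cite{SO}. Their proof constructs the
resolvent kernel of a fourth order differential operator, expands it in two
small parameters, and integrates it along contours. Howard \cite{H1,H2,H3}
treated $d\ge2$, more general equations and systems, again through detailed
Green's function estimates. Energy methods have given decay rates on
cylinders with compact cross section \cite{DGS}, where the scaling is
diffusive, and for the sharp interface model \cite{COW,OSW}. Here we show
that energy inequalities, used at each transverse frequency, give the whole
theorem of \cite{KKT}, including the profile and its amplitude.

For $\Nk\in\R^n$ write $k=|\Nk|$, and define
\[
  \phi(\Nx,t)=\int_{\R^n}e^{\ii\Nk\cdot\Nx-tk^3/3}\frac{\dee\Nk}{(2\pi)^n}
  =t^{-n/3}\phi(t^{-1/3}\Nx,1).
\]
The norm of $L^p(\R^d)$ is $\|\cdot\|_p$, and we measure the perturbation by
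\[
  \|h\|_Y=\|h\|_\infty+\int_{\R^d}(1+|\bx|^{1/2})|h(\bx)|\,\dee\bx .
\]
A \emph{classical solution} satisfies \eqref{CH} classically for $t>0$, is
bounded on $\R^d\times(0,T]$ for each $T$, and tends to $u_0+h$ in
$L^1_{\rm loc}$ as $t\to0$. Constants $C,c>0$ depend only on $d$ unless
stated otherwise.

\begin{theorem}\label{main}
Let $d\ge3$. If $\|h\|_Y$ is sufficiently small, then \eqref{CH},
\eqref{init} has exactly one classical solution. With $A=\int_{\R^d}h$, it
satisfies
\[
  u(\bx,t)=u_0(x)+\frac A2u_0'(x)\phi(\Nx,t)+\tilde u(\bx,t),\qquad
  \sup_\bx|\tilde u(\bx,t)|\le C\|h\|_Y\,t^{-\frac16}t^{-\frac{d-1}3}
\]
for all $t\ge1$. If $h$ is continuous, $u$ is continuous up to $t=0$.
\end{theorem}

\begin{remark}
Theorem 1 of \cite{KKT} assumes that $\sup(1+|\bx|)^r|h(\bx)|$ is small, with
$r>d+1$, and has $t^{-1/12}$ in place of $t^{-1/6}$. That norm controls
$\|h\|_Y$ as soon as $r>d+\frac12$, so their theorem is contained in the one
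above. Their method also gives weighted pointwise bounds on the transverse
Fourier transform of $\tilde u$. These are not part of the theorem, and we
neither use nor reprove them.
\end{remark}

\begin{remark}
From \cite{KKT} we keep the integral equation, the transverse Fourier
transform, and the use of parity in the quadratic term. That paper also
symmetrizes the linearized operator and takes $u_0'$ as a trial function, in
order to locate the spectrum. Controlling the shift of a kink by the energy
and the $H^{-1}$ distance is an idea of Otto and Westdickenberg \cite{OW};
inequality \eqref{interp} below is a linear, frequency dependent version of
it. The factorization in Section~\ref{spec} is the classical one of Darboux,
and the duality step in Section~\ref{semi} is familiar from Nash's heat kernel
bound \cite{N}. What we add is the observation that these tools suffice. In
particular, $u_0'$ so nearly saturates an explicit lower bound for the
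spectrum that no eigenvalue or eigenfunction has to be constructed.
\end{remark}

Section~\ref{lin} states the linear estimates, and Section~\ref{proof}
deduces the theorem from them. They are proved in
Sections~\ref{spec}--\ref{last}.

\section{Linearization}\label{lin}

Set $q=u_0'=\frac12(1-u_0^2)$ and $W=\frac12(3u_0^2-1)$. The equation for
$v=u-u_0$ is
\[
  \partial_tv=\cL v+\Delta N(v),\qquad
  \cL v=-\Delta^2v+\Delta(Wv),\qquad N(v)=\tfrac32u_0v^2+\tfrac12v^3 .
\]
A perturbation of relative bound zero of the generator of an analytic
semigroup is again such a generator, with the same domain
\cite[Theorem III.2.10]{EN}. Hence $\cL$, with domain $H^4$, generates an
analytic semigroup on $L^2(\R^d)$. We shall solve
\begin{equation}\label{inteq}
  v(t)=e^{t\cL}h+\int_0^tS(t-s)N(v(s))\,\dee s,\qquad S(t)=e^{t\cL}\Delta .
\end{equation}

The expected leading term, frozen for $t\le1$, is
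\[
  v_0(\bx,t)=\tfrac A2\,q(x)\,\phi(\Nx,\max\{t,1\}).
\]
Let $\br t=1+t$ and put
\[
  \|f\|_{X_t}=\br t^{n/6}\|f\|_2+\br t^{n/3}\|f\|_\infty .
\]
By scaling, $\|v_0(t)\|_{X_t}\le C\|h\|_Y$. Two estimates are needed for large
times.

\begin{lemma}\label{asym}
For all $t\ge0$, \
$\|e^{t\cL}h-v_0(t)\|_{X_t}\le C\br t^{-1/6}\|h\|_Y$.
\end{lemma}

\begin{lemma}\label{decay}
For $t\ge2$, $p\in\{1,2\}$, $\ell\in\{2,\infty\}$ and $F\in L^p\cap L^2$,
\[
  \|S(t)F\|_\ell\le Ct^{-\frac13}\,t^{-\frac n3(\frac1p-\frac1\ell)}\|F\|_p .
\]
If $F$ is odd in $x$, the factor $t^{-1/3}$ can be replaced by $t^{-1}$.
\end{lemma}

The third lemma collects routine local facts.

\begin{lemma}\label{local}
{\rm(a)} For $t>0$, $S(t)$ extends from $H^2$ to a bounded operator on $L^2$,
strongly continuous in $t$. For $0<t\le2$, $p\in\{2,\infty\}$ and
$f\in L^2\cap L^p$,
\[
  \|e^{t\cL}f\|_p+t^{1/2}\|S(t)f\|_p\le C\|f\|_p .
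\]
{\rm(b)} Suppose that $v\in C([0,\infty),L^2)$ solves \eqref{inteq} and
$\sup_t\|v(t)\|_\infty<\infty$. Then $u_0+v$ is the unique classical solution
of \eqref{CH}, \eqref{init}. It is continuous up to $t=0$ if $h$ is
continuous.
\end{lemma}

\section{Proof of the Theorem}\label{proof}

All nonlinear terms are handled by one product estimate. This is the only
place where $n\ge2$ is used. Let
\[
  \kappa(t,s)=\br t^{1/3}(t-s)^{-2/3}\br s^{-2/3},\qquad 0\le s<t .
\]

\begin{lemma}\label{prod}
For $f,g\in L^2\cap L^\infty$,
\[
  \|S(t-s)(fg)\|_{X_t}\le C\kappa(t,s)\|f\|_{X_s}\|g\|_{X_s}.
\]
If $fg$ is odd in $x$, the right side may be multiplied by $(t-s)^{-1/6}$.
\end{lemma}

\begin{proof}
Normalize $\|f\|_{X_s}=\|g\|_{X_s}=1$, and put $F=fg$ and $\theta=t-s$. Then
\begin{equation}\label{holder}
  \|F\|_1\le\br s^{-n/3},\qquad \|F\|_{X_s}\le\br s^{-n/3},\qquad
  \|F\|_2\le\br s^{-n/2}.
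\end{equation}
(a) If $\theta\ge\max\{2,s\}$, then $\br t\le3\theta$. Lemma~\ref{decay} with
$p=1$ gives
\[
  \|S(\theta)F\|_{X_t}\le C\theta^{-1/3}\br s^{-n/3}\le C\kappa .
\]
(b) If $2\le\theta\le s$, then $\br t\le2\br s$. Lemma~\ref{decay} with $p=2$
gives
\[
  \|S(\theta)F\|_{X_t}
  \le C\theta^{-1/3}\bigl(\br s^{-n/3}+(\theta\br s)^{-n/6}\bigr)
  \le C\theta^{-2/3}\br s^{-1/3}\le C\kappa .
\]
(c) If $\theta\le2$, then $\br t\le3\br s$. Lemma~\ref{local}(a) gives
\[
  \|S(\theta)F\|_{X_t}\le C\theta^{-1/2}\br s^{-n/3}\le C\kappa .
\]
For odd $F$ we gain $\theta^{-2/3}\le\theta^{-1/6}$ in (a) and (b). In (c) the
factor $\theta^{-1/6}$ is bounded below.
\end{proof}

We use this together with
\begin{equation}\label{beta}
  \int_0^t\kappa(t,s)\bigl(\br s^{-1/6}+(t-s)^{-1/6}\bigr)\,\dee s
  \le C\br t^{-1/6}.
\end{equation}
For $t\le1$ the integral is bounded. For $t\ge1$, replace $\br s$ by $s$ and
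rescale to get the bound $C\br t^{1/3}t^{-1/2}$. This proves \eqref{beta}.

Let $\cB$ be the Banach space of real $w\in C([0,\infty),L^2)$ for which
\[
  \|w\|_\cB=\sup_{t\ge0}\,\br t^{1/6}\|w(t)\|_{X_t}<\infty .
\]
With $v=v_0+w$, equation \eqref{inteq} reads $w=\Phi(w)$, where
\[
  \Phi(w)(t)=e^{t\cL}h-v_0(t)+\int_0^tS(t-s)N(v_0(s)+w(s))\,\dee s .
\]
By Lemma~\ref{local}(a), $\Phi(w)\in C([0,\infty),L^2)$ for $w\in\cB$. Put
$\varepsilon=\|h\|_Y$ and assume $\varepsilon\le1$.

Consider first $\Phi(0)$. In
$N(v_0)=\frac32(u_0v_0)\,v_0+\frac12v_0^2\,v_0$ the first product is odd in
$x$. In the second, $\|v_0(s)^2\|_{X_s}\le C\varepsilon^2\br s^{-1/6}$ by
\eqref{holder}. So Lemmas~\ref{asym} and~\ref{prod} and \eqref{beta} give
\[
  \|\Phi(0)\|_\cB\le C_0\varepsilon .
\]
Next let $v_j=v_0+w_j$ with $\|w_j\|_\cB\le\rho\le1$ for $j=1,2$. We have
\[
  N(v_1)-N(v_2)=(w_1-w_2)
  \bigl[\tfrac32u_0(v_1+v_2)+\tfrac12(v_1^2+v_1v_2+v_2^2)\bigr],
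\]
and at time $s$ the bracket has $X_s$ norm at most $C(\varepsilon+\rho)$.
Lemma~\ref{prod} and \eqref{beta} give
\[
  \|\Phi(w_1)-\Phi(w_2)\|_\cB\le C_1(\varepsilon+\rho)\|w_1-w_2\|_\cB .
\]
Take $\rho=2C_0\varepsilon$, with $\varepsilon$ so small that $\rho\le1$ and
$C_1(\varepsilon+\rho)\le\frac12$. Then $\Phi$ maps the closed ball of radius
$\rho$ into itself and is a contraction there. Let $w$ be its fixed point. By
Lemma~\ref{local}(b), $u_0+v_0+w$ is the unique classical solution. For
$t\ge1$ we have $\tilde u=w$ and
$\|w(t)\|_\infty\le2C_0\varepsilon\,t^{-1/6-n/3}$. \qed

\section{The spectrum}\label{spec}

Under the transform
$\hat f(x,\Nk)=\int e^{-\ii\Nk\cdot\Nx}f(x,\Nx)\,\dee\Nx$, the operator $-\cL$
becomes
\[
  B=D(D+W),\qquad D=-\partial_x^2+k^2 .
\]
In this section and the next, $k>0$ is fixed and all constants are independent
of $k$. Functions are defined on $\R$, and $\|\cdot\|$ and $(\cdot,\cdot)$
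refer to $L^2(\R)$. We equip $H^{-1}$ with the inner product
$(f,g)_*=(f,D^{-1}g)$ and its norm $\|\cdot\|_*$. The symbols
$\|\cdot\|_{H^{\pm1}}$ are kept for the usual norms, which do not involve $k$.
The kernel of $D^{-1}$ is $e^{-k|x-y|}/(2k)$. Since $q>0$, $\int q=2$ and
$1-k|x-y|\le e^{-k|x-y|}\le1$, we get
\begin{equation}\label{qstar}
  \frac2k-C\le\|q\|_*^2\le\frac2k .
\end{equation}
Also $\|q\|^2=\frac12\int_{-1}^1(1-u^2)\,\dee u=\frac23$.

Let $Q=\partial_x+u_0$, with domain $H^1$. Because $W=u_0^2-q$, the energy of
$f\in H^1$ is
\[
  E(f):=\int\bigl(|f'|^2+(W+k^2)|f|^2\bigr)\,\dee x=\|Qf\|^2+k^2\|f\|^2 .
\]
For fixed $k$, $E^{1/2}$ is an equivalent norm on $H^1$. Thus $E$ is a closed,
densely defined, positive form in $(H^{-1},\|\cdot\|_*)$. The relation
$E(f,g)=(\psi,g)_*$ for all $g\in H^1$ means that $(D+W)f=D^{-1}\psi$. So the
self-adjoint operator associated with $E$ is $B$, with domain $H^3$, and
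$E(f)=\|B^{1/2}f\|_*^2$.

The kernel of $Q$ is spanned by $q$, while
\[
  \|Q^*\psi\|^2=\int\bigl(|\psi'|^2+\tfrac12(1+u_0^2)|\psi|^2\bigr)\,\dee x
  \ge\tfrac12\|\psi\|^2 .
\]
Hence the range of $Q^*$ is closed and equals $q^\perp\subset L^2$. If
$g\in H^1$ and $(g,q)=0$, write $g=Q^*\psi$. Then
$\|g\|^2=(Qg,\psi)\le\sqrt2\,\|Qg\|\,\|g\|$, that is,
$\|Qg\|^2\ge\frac12\|g\|^2$. Now decompose any $f\in H^1$ as $f=aq+g$ with
$(g,q)=0$. Using $Qf=Qg$ and $g'=Qg-u_0g$, we obtain
\begin{equation}\label{gap}
  E(f)\ge\tfrac23k^2|a|^2+(\tfrac12+k^2)\|g\|^2,\qquad
  \|g\|_{H^1}^2\le CE(f).
\end{equation}

Define $\lambda=k^3/(3+\min\{2k,1\})$, so that
\begin{equation}\label{lam}
  \lambda\ge\tfrac14k^3,\qquad 0\le\tfrac13k^3-\lambda\le k^4 .
\end{equation}
The next lemma shows that the spectrum of $B$ lies in $[\lambda,\infty)$, that
$q$ almost attains this bound, and that the two forms together control the
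$H^1$ norm.

\begin{lemma}\label{forms}
For all $f\in H^1$ and $R\ge1$,
\begin{gather}
  E(f)\ge\lambda\|f\|_*^2,\label{lower}\\
  E(q)-\lambda\|q\|_*^2\le Ck^3,\label{almost}\\
  \|f\|_{H^1}^2\le C\bigl(R\,E(f)+(R^{-1}+k^2R)\|f\|_*^2\bigr).\label{interp}
\end{gather}
\end{lemma}

\begin{proof}
Write $f=aq+g$ as above. By \eqref{qstar} and $D\ge k^2$, we have
$\|f\|_*\le\sqrt{2/k}\,|a|+k^{-1}\|g\|$. The Cauchy--Schwarz inequality and
\eqref{gap} then give
\[
  \|f\|_*^2\le\frac1{k^3}\Bigl(3+\frac{2k}{1+2k^2}\Bigr)E(f)
  \le\lambda^{-1}E(f).
\]
Next, $E(q)=\frac23k^2$. By \eqref{qstar} and \eqref{lam}, the left side of
\eqref{almost} is at most
$\frac2k(\frac13k^3-\lambda)+C\lambda\le Ck^3$.

For \eqref{interp} take $\chi=e^{-|x|/R}$. It satisfies $(q,\chi)\ge c$,
$\|\chi\|^2=R$ and $\|D^{1/2}\chi\|^2=R^{-1}+k^2R$. Therefore
\[
  c|a|\le|(f,\chi)|+|(g,\chi)|
  \le(R^{-1}+k^2R)^{1/2}\|f\|_*+R^{1/2}\|g\| .
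\]
Combine this with the bound on $\|g\|_{H^1}$ in \eqref{gap}.
\end{proof}

\section{Estimates for the semigroup}\label{semi}

The length scale $t^{1/3}$ enters through the choice $R=t^{1/3}$ in
\eqref{interp}. For $t\ge1$ it gives
\begin{equation}\label{scale}
  \|z\|_{H^1}^2\le Ct^{-1/3}\bigl(1+(tk^3)^{2/3}\bigr)
  \bigl(t^{2/3}E(z)+\|z\|_*^2\bigr).
\end{equation}
Below, positive powers of $tk^3$ are absorbed into $e^{-ctk^3}$ by decreasing
$c$.

\begin{lemma}\label{fibre}
For all $t\ge1$ and $k>0$,
\begin{align}
  \|e^{-tB}f\|_{H^1}&\le Ct^{-1/6}e^{-ctk^3}\|f\|_*
    &&(f\in H^{-1}),\label{s1}\\
  \|e^{-2tB}Df\|_{H^1}&\le Ct^{-1/3}e^{-ctk^3}\|f\|_{H^{-1}}
    &&(f\in H^1),\label{s2}\\
  \|e^{-tB}q-e^{-tk^3/3}q\|_{H^1}&\le Ct^{-1/6}e^{-ctk^3}.\label{s3}
\end{align}
For odd $f$, the factors $t^{-1/6}$ in \eqref{s1} and $t^{-1/3}$ in \eqref{s2}
improve to $t^{-1/2}$ and $t^{-1}$.
\end{lemma}

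\begin{proof}
Let $z=e^{-tB}f$. By \eqref{lower} and the spectral theorem,
\[
  tE(z)+\|z\|_*^2\le\sup_{\zeta\ge\lambda}(1+t\zeta)e^{-2t\zeta}\,\|f\|_*^2
  \le e^{-tk^3/4}\|f\|_*^2 ,
\]
so \eqref{scale} gives \eqref{s1}. The operators $B$ and $D$ commute with
reflection. If $f$ is odd, then $z$ is odd, hence orthogonal to $q$, and we may
use $\|z\|_{H^1}^2\le CE(z)$ from \eqref{gap} instead of \eqref{scale}. This
gives the factor $t^{-1/2}$.

For \eqref{s2}, let $z=e^{-tB}Df$, and let $m$ be the coefficient of $\|f\|_*$
in \eqref{s1}. By self-adjointness,
\[
  \|z\|_*^2=(Df,e^{-tB}z)_*=(f,e^{-tB}z)\le\|f\|_{H^{-1}}\,m\|z\|_* .
\]
Thus $\|e^{-tB}z\|_{H^1}\le m\|z\|_*\le m^2\|f\|_{H^{-1}}$. If $f$ is odd, so
is $z$, and the improved value of $m$ applies.

For \eqref{s3}, let $z=(e^{-tB}-e^{-t\lambda})q$. When $\zeta\ge\lambda$,
\[
  |e^{-t\zeta}-e^{-t\lambda}|^2\le e^{-2t\lambda}\min\{1,t(\zeta-\lambda)\}.
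\]
The spectral theorem and \eqref{almost} therefore give
\begin{align*}
  t^{2/3}E(z)+\|z\|_*^2
  &\le e^{-2t\lambda}\Bigl(t^{2/3}E(q)+t\bigl(E(q)-\lambda\|q\|_*^2\bigr)\Bigr)\\
  &\le Ce^{-tk^3/2}\bigl((tk^3)^{2/3}+tk^3\bigr).
\end{align*}
By \eqref{scale}, $\|z\|_{H^1}\le Ct^{-1/6}e^{-ctk^3}$. Finally, \eqref{lam}
gives
$|e^{-t\lambda}-e^{-tk^3/3}|\le tk^4e^{-tk^3/4}\le Ct^{-1/3}e^{-ctk^3}$.
\end{proof}

\section{Proof of Lemmas \ref{asym}, \ref{decay} and \ref{local}}\label{last}

We return to $\R^d$. If $f\in H^4$, then $z=e^{t\cL}f$ is continuous in $H^4$
and continuously differentiable in $L^2$. By the theorems of Plancherel and
Fubini, $\hat z(\cdot,\Nk)$ is a strong solution of
$\partial_t\hat z=-B\hat z$ for almost every $\Nk$. Hence
$\widehat{e^{t\cL}f}=e^{-tB}\hat f$, and by density this holds for all
$f\in L^2$.

On the line, $H^1$ embeds in $L^2$ and $L^\infty$, and both $L^1$ and $L^2$
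embed in $H^{-1}$. Let primes denote conjugate exponents. Plancherel's theorem
and the $L^1\to L^\infty$ bound for the Fourier transform give, for
$p\in\{1,2\}$ and $\ell\in\{2,\infty\}$,
\begin{equation}\label{transfer}
  \|z\|_\ell\le C\|\hat z\|_{L^{\ell'}(\R^n;H^1)},\qquad
  \|\hat F\|_{L^{p'}(\R^n;H^{-1})}\le C\|F\|_p .
\end{equation}
By scaling, we also have
\begin{equation}\label{symbol}
  \|e^{-ctk^3}\|_{L^\sigma(\R^n)}\le Ct^{-n/(3\sigma)},\qquad
  \sigma\in\{1,2,\infty\}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{asym}]
For $t\le1$ use Lemma~\ref{local}(a). Let $t\ge1$, and let
$\delta_y\in H^{-1}(\R)$ be the point mass at $y$. For $\by=(y,\Ny)$, the
formula for the kernel of $D^{-1}$ shows that
\[
  \|e^{-\ii\Nk\cdot\Ny}\delta_y-\delta_0\|_*^2
  =\frac1k\operatorname{Re}\bigl(1-e^{-k|y|-\ii\Nk\cdot\Ny}\bigr)\le|\by| .
\]
As integrals in $H^{-1}$,
\[
  \hat h(\cdot,\Nk)-A\delta_0
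  =\int_{\R^d}h(\by)(e^{-\ii\Nk\cdot\Ny}\delta_y-\delta_0)\,\dee\by,\qquad
  q-2\delta_0=\int_\R q(y)(\delta_y-\delta_0)\,\dee y .
\]
Consequently $\|\hat h(\cdot,\Nk)-\frac A2q\|_*\le C\|h\|_Y$, uniformly in
$\Nk$. Applying \eqref{s1} to this difference and adding \eqref{s3}, we get
\[
  \bigl\|e^{-tB}\hat h(\cdot,\Nk)-\tfrac A2e^{-tk^3/3}q\bigr\|_{H^1}
  \le C\|h\|_Y\,t^{-1/6}e^{-ctk^3}.
\]
Now use \eqref{transfer} and \eqref{symbol} with $\sigma=\ell'$, for $\ell=2$
and $\ell=\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{decay}]
By density and Lemma~\ref{local}(a) we may assume $F\in C_c^\infty$; an odd $F$
has odd approximations. Then $\widehat{S(t)F}=-e^{-tB}D\hat F$. Apply
\eqref{s2} at time $t/2$, and then H\"older's inequality in $\Nk$ with
$1/\sigma=1/p-1/\ell$. Both claims follow from \eqref{transfer} and
\eqref{symbol}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{local}]
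The operator $G(t)=e^{-t\Delta^2}$ is convolution with
$t^{-d/4}\gamma(t^{-1/4}\bx)$, where $\gamma$ is a Schwartz function of
integral one. So $\partial^\alpha G(t)$ has norm at most
$C_\alpha t^{-|\alpha|/4}$ on every $L^p$. Put
\[
  (Jz)(t)=\int_0^t\Delta G(t-s)z(s)\,\dee s .
\]

(a) By Duhamel's formula, $z=e^{t\cL}f$ satisfies $z=Gf+J(Wz)$, first for
$f\in H^4$ and then for $f\in L^2$. Iteration gives
\[
  e^{t\cL}f=\sum_{j\ge0}\bigl((JW)^jGf\bigr)(t),\qquad
  S(t)f=\sum_{j\ge0}\bigl((JW)^j\Delta Gf\bigr)(t),
\]
the latter initially for $f\in H^2$. By induction with the beta integral, the
$j$th terms have $L^p$ norms at most
\[
  \frac{C^{j+1}t^{j/2}}{\Gamma(1+j/2)}\|f\|_p\qquad\text{and}\qquad
  \frac{C^{j+1}t^{(j-1)/2}}{\Gamma((j+1)/2)}\|f\|_p .
\]
These bounds are summable, locally uniformly in $t>0$, and each term is
continuous in $L^2$ for $t>0$. This proves (a).

(b) Inserting the two series into \eqref{inteq} gives
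$v=\sum_j(JW)^j(Gh+JN(v))$, and hence
\begin{equation}\label{free}
  v=Gh+J\bigl(Wv+N(v)\bigr).
\end{equation}
The norm of $\nabla\Delta G(t)$ on $L^\infty$ is $O(t^{-3/4})$, which is
integrable at $0$. Suppose that $v$ has bounded space derivatives up to order
$j$ on $[t_0,T]$. Then so does $Wv+N(v)$. Restarting \eqref{free} at $t_0$, we
see that $v$ has bounded derivatives up to order $j+1$ on $[t_1,T]$ for each
$t_1>t_0$. By induction $v$ is smooth in $\bx$ for $t>0$, and by the equation
it is smooth in $t$ as well. Moreover $\|v(t)-G(t)h\|_\infty=O(t^{1/2})$. This
gives the initial condition, and continuity up to $t=0$ when $h$ is
continuous.

Conversely, let $u_0+v$ be any classical solution. Then
$\partial_tv+\Delta^2v=\Delta(Wv+N(v))$ in distributions. Since $v$ is bounded
on finite time intervals, a cutoff argument allows test functions that are
Schwartz in $\bx$. Testing on $0<s<t$ with $G(t-s)\psi$, for
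$\psi\in C_c^\infty$, yields \eqref{free}. The difference $z$ of two solutions
therefore satisfies $z=J(bz)$ on $(0,T]$, with a bounded function $b$. As in
(a), $z=(Jb)^jz\to0$ uniformly as $j\to\infty$, so $z=0$.
\end{proof}

\end{document}
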